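\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\U}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The $C$-numerical radius in coherent spectroscopy\\
and a conjecture of Li and Woerdeman}
\author{Claude}
\date{Autonomous unpublished manuscript}

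\begin{document}
\maketitle

\begin{abstract}
The greatest coherence that a unitary evolution can transfer from $n$ spins to one further spin is a $C$-numerical radius $b_n$ determined by two nilpotent matrices of size $2^{n+1}$.
Li and Woerdeman gave a lower bound $\beta_n$ which matches the numerical values found for $n\le 6$, and conjectured that $b_n=\beta_n$ for all $n$.

We disprove this conjecture: it fails for every even $n\ge 78$ and every odd $n\ge 113$, and the error has exact order $2^n n^{-1/4}$.
In contrast, we prove that it holds for $n=3,5,7$, the first of these being the case of a methyl group.
Our main tool is a quadratic identity on the unitary orbit, which shows that for odd $n$ the proposed optimizer is a global maximum exactly when it is a local one.
\end{abstract}

\noindent\textbf{Keywords:} $C$-numerical range, $C$-numerical radius, unitary orbit, weighted shift, nilpotent matrix, coherence transfer

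\noindent\textbf{AMS classification:} Primary 15A60, 47A12; Secondary 81Q93, 90C26.

\section{Introduction}

Throughout, $M_d$ stands for the algebra of complex $d\times d$ matrices and $\U(C)$ for the unitary similarity orbit of $C\in M_d$.
The \emph{$C$-numerical range} and the \emph{$C$-numerical radius} of $A\in M_d$ are
\[
  W_C(A):=\{\Tr(XA)\mid X\in\U(C)\}
  \qquad\text{and}\qquad
  r_C(A):=\max\{\abs{z}\mid z\in W_C(A)\}.
\]
A rank-one projection $C$ gives back the classical numerical range and radius.
The general notion is due to Goldberg and Straus \cite{GS}, and its theory is surveyed by Li in \cite{Li}.
If $A$ and $C$ are both selfadjoint, then $r_C(A)$ is found by sorting eigenvalues.
For nonnormal matrices there is no such recipe, and one has to maximize a linear functional over a nonconvex set.

This maximization arises in nuclear magnetic resonance, where it gives the strongest signal that unitary control can produce.
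S{\o}rensen treated selfadjoint observables in \cite{Sor}.
The operators detected in coherent spectroscopy are not selfadjoint, and in \cite{Gla} Glaser, Schulte-Herbr\"uggen and their coauthors studied the resulting problem by gradient methods.
The basic example is the transfer of coherence from $n$ spins $I$ to a single spin $S$.
With $\sigma:=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, it is described by
\[
  N_n:=\sum_{k=1}^n I_{2^{k-1}}\otimes\sigma\otimes I_{2^{n-k}},
  \qquad
  A_n:=\begin{pmatrix}N_n&0\\0&N_n\end{pmatrix},
  \qquad
  C_n:=\begin{pmatrix}0&0\\I_{2^n}&0\end{pmatrix},
\]
and the problem is to determine
\[
  b_n:=\max\{\abs{\Tr(X^*A_n)}\mid X\in\U(C_n)\}=r_{C_n}(A_n).
\]
It is known that $b_1=2$ and $b_2=4$.
The gradient flow computations of Helmke, H\"uper, Moore and Schulte-Herbr\"uggen \cite{HHMS} suggested the values
\begin{equation}\label{eq:table}
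\begin{aligned}
  b_3&=4(1+\sqrt3), &\qquad b_5&=16(1+\sqrt3)+4\sqrt5,\\
  b_4&=8(1+\sqrt3), &\qquad b_6&=32(1+\sqrt3)+8\sqrt5 .
\end{aligned}
\end{equation}

In \cite{LW}, Li and Woerdeman extended these numbers to a lower bound valid for all $n$, and conjectured that the bound is exact.
To express it,\footnote{We restate the bound in our own notation rather than quote it. It is rederived in Proposition~\ref{prop:bounds}, so none of our proofs depends on \cite{LW}.} for odd $n$ and even $p$ with $2\le p\le n+1$ put
\begin{equation}\label{eq:mu-v}
  \mu_n(p):=\binom{n}{\frac{n+1-p}{2}}-\binom{n}{\frac{n-1-p}{2}},
  \qquad
  v(p):=\sum_{\substack{0<k<p\\ k\ \mathrm{odd}}}\sqrt{k(p-k)},
\end{equation}
and define
\begin{equation}\label{eq:beta}
  \beta_n:=2\sum_p\mu_n(p)v(p)\quad(n\text{ odd}),
  \qquad\qquad
  \beta_n:=2\beta_{n-1}\quad(n\text{ even}).
\end{equation}
The values $\beta_3,\dots,\beta_6$ are those in \eqref{eq:table}, and the conjecture says that $b_n=\beta_n$ for every $n$.
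Dirr, Helmke and Kleinsteuber \cite{DHK} approached the same problem through the representation theory of $\mathfrak{su}(2)$, which we also use, and Tibken, Fan, Glaser and Schulte-Herbr\"uggen \cite{TFGS} computed upper bounds numerically from semidefinite relaxations.
See \cite{SDHG} for an overview.
We know of no earlier exact proof of the conjecture for any $n\ge3$, and of no earlier counterexample.

In this paper we show that the conjecture is false, and explain why it looks true in small dimensions.
The orbit $\U(C_n)$ is cut out by two quadratic equations.
For odd $n$ these equations turn the deficit of an arbitrary point of the orbit into a sum of four values of the Hessian at the proposed optimizer.
This is a Lagrange multiplier certificate, in the spirit of those used for orthogonality constraints by Anstreicher and Wolkowicz \cite{AW}.
Its special feature is that it exists whenever the Hessian has the correct sign.
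The sign is correct for small $n$, but it changes once $A_n$ contains irreducible summands of very different sizes.

Our results are as follows.
\begin{enumerate}
\item For odd $n$, $b_n=\beta_n$ if and only if the proposed optimizer is a local maximum, if and only if certain explicit tridiagonal matrices of size at most $n$ are positive semidefinite (Theorem~\ref{thm:local-global} and Proposition~\ref{prop:strings}).
\item $b_n=\beta_n$ for $n=3,5,7$ (Theorem~\ref{thm:small}).
\item $b_n>\beta_n$ for every even $n\ge78$ and every odd $n\ge113$ (Theorem~\ref{thm:large}).
\item There is $c>0$ with $c\,2^nn^{-1/4}\le b_n-\beta_n\le 20\cdot 2^nn^{-1/4}$ for all $n\ge112$ (Theorem~\ref{thm:error}).
\item $b_n\sim 2^n\sqrt{\pi n/8}$ as $n\to\infty$ (Corollary~\ref{cor:asymptotic}).
\end{enumerate}
We do not identify the least $n$ for which the conjecture fails.
The even values $4\le n\le76$ are left undecided.
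For the odd values $9\le n\le111$, item (i) reduces the question to a finite computation, which we have not carried out.

Section~\ref{sec:notation} fixes notation.
Section~\ref{sec:radius} splits $A_n$ into weighted shifts and recovers the known bounds.
In Section~\ref{sec:local-global} we prove the equivalence of local and global maximality for a general class of block matrices.
Section~\ref{sec:shifts} applies it to weighted shifts, confirming the conjecture for small systems in subsection~\ref{sub:small} and refuting it for large ones in subsection~\ref{sub:large}.
Section~\ref{sec:error} determines the order of the error.

\section{Notation}\label{sec:notation}

We write $\norm{A}_1$ for the trace norm of $A$, $\Re A$ and $\Im A$ for its real and imaginary parts, and $A\cong B$ for unitary similarity.
The commutator and anticommutator are $[A,B]=AB-BA$ and $\{A,B\}=AB+BA$.
Block matrices in $M_{2d}$ are identified with elements of $M_2\otimes M_d$.
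We let $\tau_0=I_2$ and let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices, with $\tau_3=\diag(1,-1)$.
These are selfadjoint, $\Tr(\tau_a\tau_b)=0$ for $a\ne b$, and $\Tr(\tau_a^2)=2$.

From now on $C:=\sigma\otimes I_d\in M_{2d}$, with $d$ determined by the context, and for $A\in M_{2d}$ we abbreviate $r_C(A)$ to $r(A)$.

The \emph{weighted shift} of size $p$ with weights $w_1,\dots,w_{p-1}$ sends $e_k$ to $w_ke_{k+1}$ for $k<p$ and sends $e_p$ to $0$.
Its \emph{odd weights} are $w_1,w_3,\dots$.
We denote by $S_p$ the weighted shift with $w_k=\sqrt{k(p-k)}$.
Thus $S_2=\sigma$, and for even $p$ the odd weights of $S_p$ add up to $v(p)$.
The matrix $S_0$ is empty and $v(0)=0$.

\section{The radius and its lower bound}\label{sec:radius}

The orbit of $C$ has the description
\begin{equation}\label{eq:orbit}
  \U(C)=\{X\in M_{2d}\mid X^2=0,\ \{X,X^*\}=I\}.
\end{equation}
Indeed, the two relations give $(X^*X)^2=X^*(I-X^*X)X=X^*X$, so $X$ is a partial isometry, and its initial and final spaces are orthogonal complements of each other.
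In particular, the orbit is closed under adjoints and under multiplication by unimodular scalars.
Hence $r(A)$ is the maximum over $\U(C)$ of
\[
  F_A(X):=\Re\Tr(X^*A).
\]
We record some elementary consequences.

\begin{proposition}\label{prop:basic}
Let $A,B\in M_{2d}$.
\begin{enumerate}
\item\label{it:lip} $\abs{r(A)-r(B)}\le\norm{A-B}_1$.
\item\label{it:blocks} If $A'$ and $A''$ are complementary principal submatrices of $A$ of even sizes, then $r(A)\ge r(A')+r(A'')$.
\item\label{it:double} $r(A\otimes I_2+I_{2d}\otimes\sigma)\ge2r(A)$. Consequently, $b_{n+1}\ge2b_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part \ref{it:lip} holds because the elements of $\U(C)$ are contractions.
For \ref{it:blocks}, note that the relations in \eqref{eq:orbit} pass to direct sums.
They also pass from $X$ to $X\otimes I_2$, and
\[
  \Tr\big((X\otimes I_2)^*(A\otimes I_2+I_{2d}\otimes\sigma)\big)=2\Tr(X^*A).
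\]
Since $A_{n+1}=A_n\otimes I_2+I\otimes\sigma$, this proves \ref{it:double}.
\end{proof}

The shift $S_p$ is the lowering operator in the $p$-dimensional irreducible unitary representation of $\mathrm{SU}(2)$.
The next statement is the Clebsch--Gordan rule for tensoring with the two-dimensional representation, together with the usual list of weights.

\begin{proposition}[see {\cite[Section~4.6 and Appendix~C]{Hall}}]\label{prop:cg}
For $p\ge1$,
\[
  S_p\otimes I_2+I_p\otimes\sigma\cong S_{p+1}\oplus S_{p-1},
\]
and the eigenvalues of $S_p+S_p^*$ are $p-1,p-3,\dots,1-p$.
\end{proposition}

Iterating this rule and using Pascal's identity shows that, for odd $n$, the matrix $N_n$ is unitarily similar to the direct sum of $\mu_n(p)$ copies of $S_p$ for $p=2,4,\dots,n+1$.
Each of these multiplicities is positive, and in $A_n$ each is doubled.

Consider any direct sum $A$ of weighted shifts of even sizes with nonnegative weights.
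List first the basis vectors with odd index in each summand, and then, in the same order, those with even index.
This puts $A$ in the form
\begin{equation}\label{eq:block}
  A=\begin{pmatrix}0&E\\D&0\end{pmatrix}.
\end{equation}
A summand of size $2m$ contributes $\diag(w_1,w_3,\dots,w_{2m-1})$ to $D$, and it contributes the weighted shift of size $m$ with weights $w_2,w_4,\dots,w_{2m-2}$ to $E$.
For $A=A_n$ with $n$ odd we have $F_A(C)=\Tr D=\beta_n$.
The matrix $C$, taken in this basis, is what we have called the proposed optimizer.

The following bounds are known.
The lower one is that of \cite{LW}, and the upper one amounts to applying the selfadjoint bound of \cite{Sor} to real and imaginary parts.

\begin{proposition}\label{prop:bounds}
For every $n\ge1$, $\beta_n\le b_n\le\norm{N_n+N_n^*}_1$.
\end{proposition}

\begin{proof}
We have just seen the lower bound for odd $n$, and Proposition~\ref{prop:basic}\ref{it:double} gives it for even $n$.
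If $X\in\U(C)$, then $\Re X$ and $\Im X$ have norm $\frac12$ by \eqref{eq:orbit}.
Also $A_n\cong iA_n$.
Therefore
\[
  F_{A_n}(X)=\Tr(\Re X\,\Re A_n)+\Tr(\Im X\,\Im A_n)\le\norm{\Re A_n}_1=\norm{N_n+N_n^*}_1.\qedhere
\]
\end{proof}

The two bounds agree for $n=1,2$.
For $n=3$ they are $4(1+\sqrt3)$ and $12$.

\section{Local and global maxima}\label{sec:local-global}

In this section $D\in M_d$ is an arbitrary positive semidefinite matrix, $E\in M_d$ is arbitrary, and $A$ is given by \eqref{eq:block}.
We decide when $r(A)=\Tr D$ (Theorem~\ref{thm:local-global}).
The answer involves the real quadratic form
\begin{equation}\label{eq:q}
  q(Z):=\Tr\big(D\{Z,Z^*\}\big)+2\Re\Tr(EZ^2),\qquad Z\in M_d.
\end{equation}
The key lemma expresses $F_A$ in terms of $q$ on the entire orbit.

\begin{lemma}\label{lem:identity}
Let $X\in\U(C)$ and write $X^*-C^*=\sum_{a=0}^3\tau_a\otimes Z_a$ with $Z_a\in M_d$.
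Then
\[
  \Tr D-F_A(X)=\frac12\sum_{a=0}^3q(Z_a).
\]
\end{lemma}

\begin{proof}
Put $Y:=X^*-C^*$.
Both $X$ and $C$ satisfy the relations in \eqref{eq:orbit}, so
\[
  \{Y,Y^*\}=2I-\{X^*,C\}-\{X,C^*\}
  \qquad\text{and}\qquad
  Y^2=-\{X^*,C^*\}.
\]
The matrices $\tilde D:=I_2\otimes D$ and $\tilde E:=I_2\otimes E$ commute with $C$ and $C^*$.
By cyclicity of the trace,
\begin{align*}
  \Tr\big(\tilde D\{Y,Y^*\}\big)&=4\Tr D-4\Re\Tr(X^*\tilde DC),\\
  2\Re\Tr(\tilde EY^2)&=-4\Re\Tr(X^*\tilde EC^*).
\end{align*}
Since $A=\tilde DC+\tilde EC^*$, the right-hand sides add up to $4(\Tr D-F_A(X))$.
Now substitute $Y=\sum_a\tau_a\otimes Z_a$ on the left.
Because the $\tau_a$ are selfadjoint and mutually orthogonal, the mixed terms vanish, and the left-hand sides add up to $2\sum_aq(Z_a)$.
\end{proof}

Next we compute the second variation at $C$.
We allow a pair of equal diagonal blocks, since these occur in $A_n$ for even $n$.

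\begin{lemma}\label{lem:variation}
Let $B,Z,L\in M_d$ with $L^*=-L$, and set
\[
  A':=\begin{pmatrix}B&E\\D&B\end{pmatrix},\qquad
  K:=\begin{pmatrix}L&-Z^*\\Z&0\end{pmatrix},\qquad
  X_t:=e^{tK}Ce^{-tK}\in\U(C).
\]
Then, for real $t\to0$,
\[
  F_{A'}(X_t)=\Tr D-\frac{t^2}{2}\Big(q(Z)+\Tr(DL^*L)-2\Re\Tr\big([B,Z]L\big)\Big)+O(t^3).
\]
\end{lemma}

\begin{proof}
As $K^*=-K$, we have $X_t^*=C^*+t[K,C^*]+\frac{t^2}2[K,[K,C^*]]+O(t^3)$.
Block multiplication gives
\[
  [K,C^*]=\begin{pmatrix}-Z&L\\0&Z\end{pmatrix},\qquad
  [K,[K,C^*]]=\begin{pmatrix}ZL-2LZ&L^2-\{Z,Z^*\}\\-2Z^2&ZL\end{pmatrix}.
\]
Thus $\Tr(C^*A')=\Tr D$, the number $\Tr([K,C^*]A')=\Tr(LD)$ is purely imaginary, and
\[
  \Tr\big([K,[K,C^*]]A'\big)
  =2\Tr\big(B[Z,L]\big)-\Tr(DL^*L)-\Tr\big(D\{Z,Z^*\}\big)-2\Tr(EZ^2).
\]
Take real parts and use $\Tr(B[Z,L])=\Tr([B,Z]L)$.
\end{proof}

Together the two lemmas give the main theorem of this section.

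\begin{theorem}\label{thm:local-global}
For $A$ as in \eqref{eq:block} with $D\ge0$, the following are equivalent.
\begin{enumerate}
\item\label{it:global} $r(A)=\Tr D$.
\item\label{it:local} $C$ is a local maximizer of $F_A$ on $\U(C)$.
\item\label{it:form} $q(Z)\ge0$ for all $Z\in M_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{it:global} $\Rightarrow$ \ref{it:local}.
This is clear, as $F_A(C)=\Tr D$.

\ref{it:local} $\Rightarrow$ \ref{it:form}.
Apply Lemma~\ref{lem:variation} with $B=L=0$.

\ref{it:form} $\Rightarrow$ \ref{it:global}.
By Lemma~\ref{lem:identity}, $F_A(X)\le\Tr D$ for every $X\in\U(C)$.
\end{proof}

All of our counterexamples come from variations that involve only three eigenvectors of $D$.

\begin{corollary}\label{cor:test}
Let $f_0,f_1,f_2$ be orthonormal eigenvectors of $D$ with eigenvalues $u_0,u_1,u_2$.
Suppose that $w:=f_2^*Ef_1$ is real and that $\delta_1:=u_0+u_1$ and $\delta_2:=u_0+u_2$ are positive.
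\begin{enumerate}
\item\label{it:odd} If $\delta_1\delta_2<w^2$, then $r(A)>\Tr D$.
\item\label{it:even} If $(\delta_1-2/\delta_1)(\delta_2-2/\delta_2)<w^2$, then $r(A\otimes I_2+I_{2d}\otimes\sigma)>2\Tr D$.
\end{enumerate}
\end{corollary}

\begin{proof}
For real $x,y$ let $Z_{x,y}:=xf_1f_0^*-yf_0f_2^*$.
Then
\[
  Z_{x,y}^2=-xyf_1f_2^*
  \qquad\text{and}\qquad
  \Tr\big(D\{Z_{x,y},Z_{x,y}^*\}\big)=\delta_1x^2+\delta_2y^2,
\]
so $q(Z_{x,y})=\delta_1x^2+\delta_2y^2-2wxy$.

\ref{it:odd}.
This form has negative determinant, hence takes a negative value, and Theorem~\ref{thm:local-global} applies.

\ref{it:even}.
The matrix $A\otimes I_2+I_{2d}\otimes\sigma$ has the shape of $A'$ in Lemma~\ref{lem:variation}, with $D\otimes I_2$ and $E\otimes I_2$ in place of $D$ and $E$, and with $B=I_d\otimes\sigma$.
In that lemma take
\[
  Z:=Z_{x,y}\otimes\tau_3,\qquad L:=G^*-G,\qquad\text{where }G:=Z_{x',y'}\otimes\sigma .
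\]
The first term in the parentheses is then $2q(Z_{x,y})$.
Since $G^2=0$, we have $L^*L=\{G,G^*\}$, so the second term is $\delta_1x'^2+\delta_2y'^2$.
Since $[\sigma,\tau_3]=2\sigma$, we have
\[
  \Tr\big([B,Z]L\big)=2\Tr\big(Z_{x,y}Z_{x',y'}^*\big)=2(xx'+yy').
\]
With $x'=2x/\delta_1$ and $y'=2y/\delta_2$, the whole expression in parentheses equals
\[
  2\Big(\big(\delta_1-\tfrac2{\delta_1}\big)x^2+\big(\delta_2-\tfrac2{\delta_2}\big)y^2-2wxy\Big).
\]
By hypothesis this is negative for some $x,y$.
For small $t\ne0$ the value at $X_t$ therefore exceeds $\Tr(D\otimes I_2)=2\Tr D$.
\end{proof}

\section{Weighted shifts}\label{sec:shifts}

Now let $A$ be a direct sum of weighted shifts of even sizes with nonnegative weights, written as in \eqref{eq:block}.
We show that the form $q$ splits into tridiagonal pieces.

Label the rows of $D$ by indices $\alpha$, and write $d(\alpha)$ for the diagonal entries.
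Each summand of size $2m$ contributes an ordered list of $m$ indices.
If $\alpha$ is not last in its list, let $\alpha^+$ be the next index and let $\varepsilon(\alpha):=E_{\alpha^+\alpha}$.
All other entries of $E$ vanish.

\begin{definition}\label{def:string}
A \emph{string} of length $T\ge1$ is a sequence of indices $\alpha_0,\dots,\alpha_T$ such that $\alpha_1$ is first in its list, $\alpha_{T-1}$ is last in its list, and $\alpha_{t+1}=\alpha_{t-1}^+$ for $1\le t<T$.
We put $d_t:=d(\alpha_t)$ and $\varepsilon_t:=\varepsilon(\alpha_{t-1})$.
The \emph{matrix of the string} is the real symmetric tridiagonal $T\times T$ matrix $J$ with
\[
  J_{t,t}=d_{t-1}+d_t\quad(1\le t\le T),\qquad J_{t,t+1}=\varepsilon_t\quad(1\le t<T).
\]
\end{definition}

In other words, a string advances alternately along two lists, which may coincide, and cannot be prolonged at either end.
If every summand of $A$ has size at most $n+1$, then each list has at most $(n+1)/2$ terms, and so $T\le n$.

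\begin{proposition}\label{prop:strings}
We have $r(A)=\Tr D$ if and only if the matrix of every string is positive semidefinite.
\end{proposition}

\begin{proof}
In coordinates, \eqref{eq:q} reads
\[
  q(Z)=\sum_{\alpha,\gamma}\big(d(\alpha)+d(\gamma)\big)\abs{Z_{\alpha\gamma}}^2
  +2\Re\sum_{\alpha\text{ not last}}\ \sum_{\gamma}\varepsilon(\alpha)Z_{\alpha\gamma}Z_{\gamma\alpha^+}.
\]
The partially defined map $(\alpha,\gamma)\mapsto(\gamma,\alpha^+)$ is injective and has no cycles.
Its maximal trajectories therefore partition the set of pairs of indices, and they are exactly the sequences $(\alpha_{t-1},\alpha_t)_{t=1}^T$ coming from strings.
With $z_t:=Z_{\alpha_{t-1}\alpha_t}$, a string contributes
\[
  \sum_{t=1}^T(d_{t-1}+d_t)\abs{z_t}^2+2\Re\sum_{t=1}^{T-1}\varepsilon_tz_tz_{t+1}
\]
to $q(Z)$, and different strings involve different variables.
For real $z$ this expression is $z^{\mathsf T}Jz$.
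For complex $z$ it is at least $y^{\mathsf T}Jy$, where $y_t=(-1)^t\abs{z_t}$.
So $q\ge0$ if and only if every $J$ is positive semidefinite, and Theorem~\ref{thm:local-global} finishes the proof.
\end{proof}

\begin{example}
The summands of $A_3$ are copies of $S_4$, with weights $\sqrt3,2,\sqrt3$, and of $S_2$, with weight $1$.
Apart from positive $1\times1$ matrices, the matrices of the strings are
\[
  \begin{pmatrix}1+\sqrt3&2\\2&1+\sqrt3\end{pmatrix}
  \qquad\text{and}\qquad
  \begin{pmatrix}2\sqrt3&2&0\\2&2\sqrt3&2\\0&2&2\sqrt3\end{pmatrix}.
\]
Their least eigenvalues are $\sqrt3-1$ and $2\sqrt3-2\sqrt2$.
Hence $b_3=4(1+\sqrt3)$.
\end{example}

For longer strings we use the classical device of writing a tridiagonal matrix as a sum of $2\times2$ blocks, as in the chain sequences of Wall and Wetzel \cite{WW}.

\begin{lemma}\label{lem:chain}
The matrix of a string is positive semidefinite if there are real numbers $h_1,\dots,h_T$ such that $h_1\le d_1$, $-h_T\le d_{T-1}$ and
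\begin{equation}\label{eq:chain}
  \begin{pmatrix}d_{t-1}+h_t&\varepsilon_t\\ \varepsilon_t&d_{t+1}-h_{t+1}\end{pmatrix}\ge0
  \qquad(1\le t<T).
\end{equation}
\end{lemma}

\begin{proof}
Place the $t$-th matrix in rows and columns $t,t+1$ and sum over $t$.
Adding $d_1-h_1$ to the first diagonal entry and $d_{T-1}+h_T$ to the last one produces $J$.
\end{proof}

\subsection{Small systems}\label{sub:small}

A single choice of the numbers $h_t$ handles all the strings of a given length when $n\le7$.

\begin{theorem}\label{thm:small}
For $n=3,5,7$ we have $b_n=\beta_n$. That is,
\begin{gather*}
  b_3=4(1+\sqrt3),\qquad b_5=16(1+\sqrt3)+4\sqrt5,\\
  b_7=64+56\sqrt3+24\sqrt5+4\sqrt7+4\sqrt{15}.
\end{gather*}
\end{theorem}

\begin{proof}
The summands of $A_n$ are shifts $S_p$ with $p\le8$.
Fix a string; its length satisfies $T\le7$.
For $1\le t<T$, the numbers $d_{t-1},\varepsilon_t,d_{t+1}$ are three consecutive weights of one summand.
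So there are positive even integers $k_t,l_t$ with $k_t+l_t\le8$ and
\[
  d_{t-1}=\sqrt{(k_t-1)(l_t+1)},\qquad
  \varepsilon_t=\sqrt{k_tl_t},\qquad
  d_{t+1}=\sqrt{(k_t+1)(l_t-1)}.
\]
Since $k_{t+2}=k_t+2$ and $l_{t+2}=l_t-2$, we have $k_t\ge t$ and $l_t\ge T-t$.
The list containing $\alpha_1,\alpha_3,\dots$ has at least $T/2$ terms, so it belongs to some $S_p$ with $p\ge T$.
Therefore $d_1=\sqrt{p-1}\ge\sqrt{T-1}$, and in the same way $d_{T-1}\ge\sqrt{T-1}$.

Set $(\eta_0,\eta_1,\eta_2,\eta_3):=(0,\,0.7,\,1.3,\,2.1)$ and $\eta_{-j}:=-\eta_j$.
We claim that for $1\le j\le3$ and positive even $k,l$ with $k+l\le8$ and $l\ge2j$,
\begin{equation}\label{eq:eta}
  \big(\sqrt{(k-1)(l+1)}+\eta_j\big)\big(\sqrt{(k+1)(l-1)}-\eta_{j-1}\big)>kl.
\end{equation}
There are ten instances, and their left-hand sides, rounded down, are as follows.
\[
\begin{array}{c|cccccc}
(k,l)&(2,2)&(4,2)&(6,2)&(2,4)&(4,4)&(2,6)\\ \hline
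kl &4&8&12&8&16&12\\ \hline
j=1&4.21&8.27&12.09&8.80&17.71&12.95\\
j=2& & & &8.13&16.41&12.51\\
j=3& & & & & &12.21
\end{array}
\]

Let $m:=\lfloor T/2\rfloor$ and $h_t:=\eta_{m+1-t}$.
Then $h_1$ and $-h_T$ are at most $\eta_m\le\sqrt{T-1}$, so the end conditions of Lemma~\ref{lem:chain} hold.
It remains to check \eqref{eq:chain}.

\emph{Case 1: $t\le m$.}
Put $j:=m+1-t$, so that $h_t=\eta_j$ and $h_{t+1}=\eta_{j-1}$.
We have $l_t\ge2m-t=2j+t-2\ge2j-1$, and hence $l_t\ge2j$ because $l_t$ is even.
Now \eqref{eq:chain} follows from \eqref{eq:eta} with $(k,l)=(k_t,l_t)$.

\emph{Case 2: $t>m$.}
Put $j:=t-m$, so that $h_t=-\eta_{j-1}$ and $h_{t+1}=-\eta_j$.
Since $t\le T-1\le2m$, we have $j\le m$ and $k_t\ge t\ge2j$.
This time \eqref{eq:chain} follows from \eqref{eq:eta} with $(k,l)=(l_t,k_t)$.

Thus every string has a positive semidefinite matrix, and $b_n=\beta_n$ by Proposition~\ref{prop:strings}.
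The explicit values come from \eqref{eq:beta}.
For $n=7$ the multiplicities of $S_2,S_4,S_6,S_8$ in $N_7$ are $14,14,6,1$.
\end{proof}

\subsection{Large systems}\label{sub:large}

For large $p$ the first three weights of $S_p$ are nearly in the ratio $1:\sqrt2:\sqrt3$, so $w_2^2$ exceeds $w_1w_3$ by a fixed factor.
Adding to $w_1$ and $w_3$ the weight of a copy of $S_2$ compensates for this when $p$ is small, but it cannot do so forever.

\begin{theorem}\label{thm:large}
If $n\ge113$ is odd, or if $n\ge78$ is even, then $b_n>\beta_n$.
\end{theorem}

\begin{proof}
Let $\nu\ge77$ be odd and write $A_\nu$ in the form \eqref{eq:block}, so that $\Tr D=\beta_\nu$.
Let $f_1,f_2$ be the first two basis vectors in the list of a summand $S_{\nu+1}$, and let $f_0$ be the basis vector of a summand $S_2$.
In the notation of Corollary~\ref{cor:test},
\[
  \delta_1=1+\sqrt\nu,\qquad \delta_2=1+\sqrt{3(\nu-2)},\qquad w^2=2(\nu-1).
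\]
Because $\sqrt{\nu(\nu-2)}<\nu-1$,
\[
  w^2-\delta_1\delta_2>\varphi(\nu):=(2-\sqrt3)(\nu-1)-1-\sqrt\nu-\sqrt{3(\nu-2)}.
\]
On $[77,\infty)$ we have $\varphi'>0.26-0.06-0.1>0$.
Moreover, $\varphi(77)>-4.42$ and $\varphi(113)>0.13$.

\emph{Case 1: $n\ge113$ is odd.}
Take $\nu=n$.
Then $\delta_1\delta_2<w^2$, so $b_n>\beta_n$ by Corollary~\ref{cor:test}\ref{it:odd}.

\emph{Case 2: $n\ge78$ is even.}
Take $\nu=n-1$.
At $\nu=77$ we have $9.77<\delta_1<9.78$ and $\delta_2=16$.
Both $\delta_1\delta_2$ and $\delta_2-1.63\,\delta_1$ increase with $\nu$, so $\delta_1\delta_2>156$ and $\delta_2/\delta_1>1.63$ for all $\nu\ge77$.
Consequently,
\begin{align*}
  \Big(\delta_1-\frac2{\delta_1}\Big)\Big(\delta_2-\frac2{\delta_2}\Big)
  &=\delta_1\delta_2-2\Big(\frac{\delta_2}{\delta_1}+\frac{\delta_1}{\delta_2}\Big)+\frac4{\delta_1\delta_2}\\
  &<(w^2+4.42)-4.48+0.03<w^2.
\end{align*}
Since $A_n=A_\nu\otimes I_2+I\otimes\sigma$, Corollary~\ref{cor:test}\ref{it:even} gives $b_n>2\beta_\nu=\beta_n$.
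\end{proof}

\begin{remark}
The smallest of these counterexamples has size $2^{79}$, far beyond the reach of a gradient flow on the full unitary group.
\end{remark}

\section{The size of the error}\label{sec:error}

Theorem~\ref{thm:large} used only one pair of summands.
We now show that a fixed proportion of all the summands can be improved at once, and that the resulting gain has the largest possible order.
For odd $n$, define
\[
  s_n:=\sum_p\mu_n(p)\sqrt p.
\]
By telescoping, $\sum_p\mu_n(p)=\binom n{(n-1)/2}\le2^n/\sqrt n$, and counting dimensions gives $\sum_p\mu_n(p)p=2^n$.
So the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:sn}
  s_n\le2^nn^{-1/4}.
\end{equation}
We need two lemmas. The first estimates $v(p)$, and the second quantifies the gain from a single pair.

\begin{lemma}\label{lem:v}
For every even $p\ge0$, $\ 0\le v(p)-\pi p^2/16\le\sqrt p$.
\end{lemma}

\begin{proof}
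We may assume $p\ge2$.
The function $w(x)=\sqrt{x(p-x)}$ is concave on $[0,p]$ and has integral $\pi p^2/8$.
Let $v'$ be the sum of $w(k)$ over the even $k$ with $0<k<p$.
The trapezoid and midpoint rules with step $2$ give $2v'\le\pi p^2/8\le2v(p)$.
Also, by concavity,
\[
  v(p)-v'=w(1)+\sum_{\substack{0<k<p\\k\ \mathrm{even}}}\Big(\frac{w(k-1)+w(k+1)}2-w(k)\Big)\le w(1)\le\sqrt p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gain}
There are constants $\gamma>0$ and $0<\theta\le\frac12$ such that, for all positive even $p,p'$ with $p'\le\theta p$,
\[
  r(S_p\oplus S_{p'})\ge v(p)+v(p')+\gamma\sqrt p.
\]
\end{lemma}

\begin{proof}
For $u=(u_0,u_1,u_2,w)\in[0,\infty)^4$, let $M(u)\in M_6$ be the direct sum of $u_0\sigma$ and the weighted shift with weights $u_1,w,u_2$.
Put $g(u):=r(M(u))-u_0-u_1-u_2$.
This function is positively homogeneous, and it is continuous by Proposition~\ref{prop:basic}\ref{it:lip}.
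At $u^\circ:=(0,1,\sqrt3,\sqrt2)$ we have $\delta_1\delta_2=\sqrt3<2=w^2$, so $g(u^\circ)>0$ by Corollary~\ref{cor:test}\ref{it:odd}.

The principal submatrix of $S_p\oplus S_{p'}$ on the first four basis vectors of $S_p$ and the first two of $S_{p'}$ is, up to the order of the basis, $\sqrt p\,M(u)$ with
\[
  u=\Big(\sqrt{(p'-1)/p},\ \sqrt{1-1/p},\ \sqrt{3-9/p},\ \sqrt{2-4/p}\Big).
\]
Group the remaining basis vectors of each shift into pairs $e_k,e_{k+1}$ with $k$ odd.
The corresponding principal submatrix is $w_k\sigma$, and $r(w_k\sigma)\ge w_k$.
Hence Proposition~\ref{prop:basic}\ref{it:blocks} gives
\[
  r(S_p\oplus S_{p'})\ge v(p)+v(p')+\sqrt p\,g(u).
\]
The hypothesis forces $2/p\le p'/p\le\theta$.
So for small enough $\theta$ the point $u$ is close to $u^\circ$, and $g(u)\ge\gamma:=g(u^\circ)/2$.
\end{proof}

\begin{theorem}\label{thm:error}
For every $n\ge1$,
\[
  b_n-\beta_n\le20\cdot2^nn^{-1/4}.
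\]
Moreover, there is a constant $c>0$ such that $b_n-\beta_n\ge c\,2^nn^{-1/4}$ for every $n\ge112$.
\end{theorem}

\begin{proof}
We prove the upper bound first.

\emph{Case 1: $n$ is odd.}
Consider a summand $S_p$ of $A_n$, with weights $w_k$.
For even $k$ with $0<k<p$, put $l:=p-k$ and $\kappa_k:=w_k-\sqrt{w_{k-1}w_{k+1}}$.
Since
\[
  \sqrt{w_{k-1}w_{k+1}}=w_k\big((1-k^{-2})(1-l^{-2})\big)^{1/4},
\]
we have $0\le\kappa_k\le w_k(k^{-2}+l^{-2})\le\sqrt p\,(k^{-3/2}+l^{-3/2})$.
The sum of $k^{-3/2}$ over all positive even $k$ is $2^{-3/2}\zeta(3/2)<1$, so $\sum_k\kappa_k\le2\sqrt p$.

Let $A'$ be obtained from $A_n$ by replacing each odd weight $w_k$ of each summand with $w'_k:=w_k+\kappa_{k-1}+\kappa_{k+1}$, where $\kappa_0=\kappa_p=0$.
For even $k$, the Cauchy--Schwarz inequality gives
\[
  w'_{k-1}w'_{k+1}\ge(w_{k-1}+\kappa_k)(w_{k+1}+\kappa_k)\ge\big(\sqrt{w_{k-1}w_{k+1}}+\kappa_k\big)^2=w_k^2.
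\]
So Lemma~\ref{lem:chain} applies to every string of $A'$ with all $h_t=0$.
Let $\rho$ be the total increase of the weights.
Then $\norm{A'-A_n}_1=\rho\le8s_n$, and $r(A')=\beta_n+\rho$ by Proposition~\ref{prop:strings}.
By Proposition~\ref{prop:basic}\ref{it:lip},
\begin{equation}\label{eq:odd-upper}
  b_n-\beta_n\le2\rho\le16s_n,
\end{equation}
and the desired bound follows from \eqref{eq:sn}.

\emph{Case 2: $n$ is even.}
By two applications of Proposition~\ref{prop:cg}, each summand $S_p$ of $N_{n-1}$ gives rise to the summands $S_{p+2},S_p,S_p,S_{p-2}$ of $N_{n+1}$.
Lemma~\ref{lem:v} shows that $v(p+2)-2v(p)+v(p-2)\le\frac\pi2+2\sqrt p\le4\sqrt p$ for $p\ge2$.
Therefore
\[
  \beta_{n+1}-4\beta_{n-1}=2\sum_p\mu_{n-1}(p)\big(v(p+2)-2v(p)+v(p-2)\big)\le8s_{n-1}.
\]
Using $b_n\le b_{n+1}/2$, \eqref{eq:odd-upper} and \eqref{eq:sn}, we obtain
\[
  b_n-\beta_n\le\frac{b_{n+1}-\beta_{n+1}}2+\frac{\beta_{n+1}-4\beta_{n-1}}2
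  \le8s_{n+1}+4s_{n-1}\le20\cdot2^nn^{-1/4}.
\]

We turn to the lower bound, and suppose first that $n$ is odd.
By \eqref{eq:mu-v}, for even $p$ the matrix $N_n$ has $\binom n{(n+1-p)/2}$ summands of size at least $p$.
By Stirling's formula, for each fixed $x\ge0$ the number of its summands of size greater than $x\sqrt n$ is therefore
\[
  \big(e^{-x^2/2}+o(1)\big)\,2^n\sqrt{\frac2{\pi n}}.
\]
Apply this with $x=0,\theta,1$, where $\theta$ comes from Lemma~\ref{lem:gain}.
We find a constant $c_1>0$ such that, for large odd $n$, the matrix $A_n$ has at least $c_12^n/\sqrt n$ disjoint pairs of summands $S_p,S_{p'}$ with $p>\sqrt n$ and $p'\le\theta\sqrt n$.
Use Lemma~\ref{lem:gain} on each of these pairs, and use $r(S_p)\ge v(p)$ on each remaining summand.
Proposition~\ref{prop:basic}\ref{it:blocks} then gives
\[
  b_n-\beta_n\ge c_1\gamma\,2^nn^{-1/4}.
\]
For large even $n$ the same inequality follows from $b_n-\beta_n\ge2(b_{n-1}-\beta_{n-1})$.
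Finally, $b_n>\beta_n$ for every $n\ge112$ by Theorem~\ref{thm:large}, so the finitely many remaining values of $n$ are covered by decreasing the constant.
\end{proof}

Although the conjectured formula is not exact, it has the correct leading term.

\begin{corollary}\label{cor:asymptotic}
As $n\to\infty$,
\[
  b_n\sim\frac\pi4\norm{N_n+N_n^*}_1\sim2^n\sqrt{\frac{\pi n}8},
\]
and the relative error $(b_n-\beta_n)/b_n$ has exact order $n^{-3/4}$.
\end{corollary}

\begin{proof}
The matrix $N_n+N_n^*$ has the eigenvalue $n-2k$ with multiplicity $\binom nk$.
Hence
\[
  \norm{N_n+N_n^*}_1=\sum_k\binom nk\abs{n-2k}\sim2^n\sqrt{2n/\pi}.
\]
For even $p$, Proposition~\ref{prop:cg} gives $\norm{S_p+S_p^*}_1=p^2/2$.
So for odd $n$, Lemma~\ref{lem:v} yields
\[
  \beta_n=\frac\pi8\sum_p\mu_n(p)p^2+O(s_n)=\frac\pi4\norm{N_n+N_n^*}_1+O(s_n).
\]
Thus $\beta_n\sim2^n\sqrt{\pi n/8}$ for odd $n$, and the same holds for even $n$ because $\beta_n=2\beta_{n-1}$.
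Both assertions now follow from Theorem~\ref{thm:error}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GS}
Goldberg M, Straus EG. Elementary inclusion relations for generalized numerical ranges. Linear Algebra Appl. 1977;18:1--24.

\bibitem{Li}
Li CK. $C$-numerical ranges and $C$-numerical radii. Linear Multilinear Algebra. 1994;37:51--82.

\bibitem{Sor}
S{\o}rensen OW. A universal bound on spin dynamics. J Magn Reson. 1990;86:435--440.

\bibitem{Gla}
Glaser SJ, Schulte-Herbr\"uggen T, Sieveking M, et al. Unitary control in quantum ensembles: maximizing signal intensity in coherent spectroscopy. Science. 1998;280:421--424.

\bibitem{HHMS}
Helmke U, H\"uper K, Moore JB, Schulte-Herbr\"uggen T. Gradient flows computing the $C$-numerical range with applications in NMR spectroscopy. J Global Optim. 2002;23:283--308.

\bibitem{LW}
Li CK, Woerdeman HJ. A lower bound on the $C$-numerical radius of nilpotent matrices appearing in coherent spectroscopy. SIAM J Matrix Anal Appl. 2005/06;27:793--800.

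\bibitem{DHK}
Dirr G, Helmke U, Kleinsteuber M. Lie algebra representations, nilpotent matrices, and the $C$-numerical range. Linear Algebra Appl. 2006;413:534--566.

\bibitem{TFGS}
Tibken B, Fan Y, Glaser SJ, Schulte-Herbr\"uggen T. Semidefinite programming relaxations applied to determining upper bounds of $C$-numerical ranges. In: Proceedings of the IEEE International Conference on Control Applications; Munich; 2006.

\bibitem{SDHG}
Schulte-Herbr\"uggen T, Dirr G, Helmke U, Glaser SJ. The significance of the $C$-numerical range and the local $C$-numerical range in quantum control and quantum information. Linear Multilinear Algebra. 2008;56:3--26.

\bibitem{AW}
Anstreicher K, Wolkowicz H. On Lagrangian relaxation of quadratic matrix constraints. SIAM J Matrix Anal Appl. 2000;22:41--55.

\bibitem{Hall}
Hall BC. Lie groups, Lie algebras, and representations. 2nd ed. Cham: Springer; 2015.

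\bibitem{WW}
Wall HS, Wetzel M. Quadratic forms and convergence regions for continued fractions. Duke Math J. 1944;11:89--102.

\end{thebibliography}

\end{document}
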